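\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\del}{\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\gw}{\omega}
\newcommand{\N}{\nabla}
\newcommand{\IP}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Nondegenerate generalized K\"ahler structures]{Short proofs of rigidity
and convergence for nondegenerate generalized K\"ahler structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Apostolov and Streets on the
nondegenerate generalized K\"ahler Calabi-Yau problem. Solutions are
hyper-K\"ahler and unique in their Hamiltonian class, and on a hyper-K\"ahler
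background the generalized K\"ahler-Ricci flow exists globally and converges.
Rigidity takes two integrations by parts. For the flow we obtain smooth
exponential convergence, recently established by Streets, without Moser
iteration or scalar curvature estimates: the maximum $N$ of the scalar potential
satisfies $N\leq C+C\sqrt{1+N}$.
\end{abstract}

\maketitle

\section{Introduction}

On a compact K\"ahler manifold with trivial canonical bundle, each K\"ahler class
has exactly one Ricci-flat representative \cite{Yau}, and the K\"ahler-Ricci flow
finds it \cite{Cao}. Apostolov and Streets \cite{AS} developed an analogue of
this theory for nondegenerate generalized K\"ahler structures. Our purpose is to
simplify the proofs of their results.

Throughout, $M$ is compact and connected, of real dimension $4n=2m$. A
\emph{generalized K\"ahler structure} $(g,I,J)$ consists of a metric and two
orthogonal complex structures for which $H:=d^c_I\gw_I=-d^c_J\gw_J$ is closed.
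It is \emph{nondegenerate} if $[I,J]=(I-J)(I+J)$ is invertible. One then has
three symplectic forms and a \emph{Ricci potential},
\[
\Omega=g([I,J]^{-1}\cdot,\cdot),\qquad F_\pm=-2g((I\pm J)^{-1}\cdot,\cdot),\qquad
\Phi=\log\frac{F_+^m}{F_-^m}=-\frac12\log\frac{\det(I+J)}{\det(I-J)}.
\]
The \emph{$\Omega$-Hamiltonian deformation class} consists of the structures
$(g',I,\phi^*J)$ with the same form $\Omega$, where $\phi$ is an
$\Omega$-Hamiltonian diffeomorphism. The \emph{Calabi-Yau equation} is
$\Phi\equiv\lambda$, where $e^\lambda=\int_MF_+^m/\int_MF_-^m$.

There are two principal theorems in \cite{AS}, one for this equation and one for
the associated flow. We prove both. The first is \cite[Theorem 1.1]{AS}.

\begin{thm}\label{t:rigid}
A nondegenerate generalized K\"ahler structure with constant Ricci potential is
hyper-K\"ahler. Each $\Omega$-Hamiltonian deformation class contains at most one
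such structure.
\end{thm}

The proof in \cite{AS} computes the Bismut-Ricci form and appeals to Gauduchon's
plurigenera theorem. Extensions beyond the nondegenerate case appear in
\cite{HH,AFSU}. Our proof uses no curvature. We obtain the Lee forms by applying
Stokes' theorem to the linear identity $\gw_I^{-1}=F_+^{-1}+F_-^{-1}$. For
constant $\Phi$ this divergence argument is due to Heluani and Zabzine \cite{HZ};
carried out for arbitrary $\Phi$, it also supplies the identities needed for the
flow. We finish with the integration by parts showing that conformally balanced
pluriclosed metrics are K\"ahler \cite{IP,GMW}.

\begin{thm}\label{t:flow}
Let $(g,I,J)$ be a nondegenerate generalized K\"ahler structure, and suppose that
$(M,I)$ admits a K\"ahler metric. Then the generalized K\"ahler-Ricci flow
starting at $(g,I,J)$ exists on $[0,\infty)$. It converges exponentially, in every
$C^k$, to a hyper-K\"ahler solution of $\Phi\equiv\lambda$ in the initial
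$\Omega$-Hamiltonian deformation class.
\end{thm}

In particular $\|\Phi-\lambda\|^2_{H^2_1}\leq Ct^{-1}$, and $\gw_I$ converges to a
closed positive $(1,1)$-current. These are the conclusions of
\cite[Theorem 1.5]{AS}. Smooth convergence was shown in \cite{AFSU} when the class
is known to contain a solution. Without that assumption it follows from a recent
theorem of Streets \cite{S26} on pluriclosed flow, which is the work closest to
ours. Thus it is the proof, and not the statement, that is new.

Like these papers, we use the reduction of the flow to a $1$-form and a function
$f$ introduced in \cite{S16}. The whole difficulty is to bound $f$ from above. In
\cite{AS} this is done on finite time intervals, by estimating $\del_tf$ with the
help of the gradient and Hessian of $\Phi$, and the limit current needs a separate
analysis. Streets \cite{S26} proves Gaussian integrability of $f$ above its mean
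and deduces $L^p$ bounds for the metric. He improves these by a parabolic Moser
iteration, which rests on a weighted Sobolev inequality and on scalar curvature
monotonicity along the dilaton flow. Uniformity in time takes a second Moser
iteration and an oscillation estimate for the mean of $f$. We replace these steps
by two observations.
\begin{enumerate}
\item Against the Ricci-flat background $h$, the mean of $f$ is bounded for all
time, because its derivative is at most quadratic in a quantity which the flow
dissipates.
\item If $\gw_I\leq e^Lh$, then $\max f\leq C+C\sqrt L$. The Schwarz lemma allows
$L=C(1+\max f)$, so the estimate closes on itself.
\end{enumerate}
The square root in (2) comes from Lelong's mass bound, as does the Gaussian
estimate of \cite{S26}. Absorbing it follows the pattern of the
Brezis-Gallou\"et argument \cite{BG}. We stress that \cite{S26} covers much more
than Theorem \ref{t:flow}, and reproves Yau's theorem, which we use as \cite{AS}
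does. The other results we quote are Hitchin's Poisson theorem, the basic theory
and higher regularity of pluriclosed flow, and the Demailly-P\u{a}un criterion.
All are inputs to \cite{AS} as well. No result of \cite{AS}, \cite{AFSU} or
\cite{S26} is assumed.

In \S\ref{s:GK} we compute the Lee forms, and in \S\ref{s:rigid} we prove Theorem
\ref{t:rigid}. In \S\ref{s:flow} we reduce Theorem \ref{t:flow} to uniform
equivalence of the evolving metrics, which we establish in \S\ref{s:global}.

\section{Nondegenerate generalized K\"ahler structures}\label{s:GK}

\subsection{Background}

We write $\gw=\gw_I=g(I\cdot,\cdot)$, and types of forms refer to $I$.
Endomorphisms act on $1$-forms through $g$, so that $dId=2\ddb$ on functions. The
Lee form is defined by $d\gw_I^{m-1}=\theta_I\wedge\gw_I^{m-1}$, and likewise for
$J$. For a nondegenerate $2$-form $F$ put $\tr_F\eta=m\,\eta\wedge F^{m-1}/F^m$.

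Since $[I,J]$ anticommutes with $I$ and $J$, we have
$\Omega(I\cdot,\cdot)=\Omega(\cdot,I\cdot)$, and the same for $J$. Put
$\Psi_I=-\Omega(I\cdot,\cdot)$ and $\Psi_J=-\Omega(J\cdot,\cdot)$. By Hitchin's
theorem \cite{Hi}, $\Omega+i\Psi_I$ and $\Omega+i\Psi_J$ are closed holomorphic
symplectic forms for $I$ and $J$ respectively. Factoring $[I,J]$ gives
\begin{equation}\label{e:F}
F_\pm=2(\pm\Psi_I-\Psi_J).
\end{equation}
So $F_\pm$ are closed, and their de Rham classes are constant on a Hamiltonian
deformation class. If $A$ is an endomorphism such that $\eta=\Omega(A\cdot,\cdot)$
is skew, then
\begin{equation}\label{e:11}
2\eta^{1,1}(Y,IZ)=\eta(Y,IZ)-\eta(IY,Z)=\Omega([I,A]Y,Z).
\end{equation}
Taking $A=J$ shows that $F_\pm^{1,1}=\gw$. Thus $F_\pm$ tame $I$, and $F_\pm^m>0$.

For a nondegenerate $2$-form $F=g(A\cdot,\cdot)$, the normal form of a skew matrix
shows that $\tr_F\eta=-\IP{\eta,g(A^{-1}\cdot,\cdot)}$. Hence
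\begin{equation}\label{e:tr}
\tr_{\gw_I}=\tr_{F_+}+\tr_{F_-},\qquad \tr_{\gw_J}=\tr_{F_+}-\tr_{F_-}.
\end{equation}

\subsection{The Lee forms}

\begin{lemma}\label{l:Lee}
Let $u=\log(\gw^m/\Omega^m)$. Then
\[
2\theta_I=du+IJd\Phi,\qquad 2\theta_J=du+JId\Phi.
\]
\end{lemma}

\begin{proof}
Write $F_\pm^m=e^{\psi_\pm}\gw^m$, so that $\psi_+-\psi_-=\Phi$. Since
$\det[I,J]=\det(I+J)\det(I-J)$, the function $\psi_++\psi_-+u$ is constant. For
any $1$-form $\xi$, Stokes' theorem applied to $\xi\wedge\gw_I^{m-1}$ and to
$\xi\wedge e^{-\psi_\pm}F_\pm^{m-1}$ gives
\[
\int_M\tr_{\gw_I}d\xi\;dV_g=\int_M\IP{I\xi,\theta_I}\,dV_g,\qquad
\int_M\tr_{F_\pm}d\xi\;dV_g=-\tfrac12\int_M\IP{(I\pm J)\xi,d\psi_\pm}\,dV_g.
\]
The first formula also holds for $J$. As $\xi$ is arbitrary, \eqref{e:tr} yields
\begin{align*}
2I\theta_I&=-(I+J)d\psi_+-(I-J)d\psi_-=Idu-Jd\Phi,\\
2J\theta_J&=-(I+J)d\psi_++(I-J)d\psi_-=Jdu-Id\Phi.\qedhere
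\end{align*}
\end{proof}

\section{Uniqueness and rigidity}\label{s:rigid}

\begin{proof}[Proof of Theorem \ref{t:rigid}]
On any Hermitian manifold $d\gw-\frac1{m-1}\theta_I\wedge\gw$ is primitive, so
Weil's formula for the Hodge star gives the standard identity
\[
(m-2)!\,*d^c_I\gw=\pm\big(d\gw^{m-2}-\theta_I\wedge\gw^{m-2}\big).
\]
If $\Phi$ is constant, then $\theta_I=du/2$ by Lemma \ref{l:Lee}. Since $dH=0$,
\[
(m-2)!\int_Me^{-u/2}H\wedge *H=\pm\int_MH\wedge d\big(e^{-u/2}\gw^{m-2}\big)=0.
\]
Thus $H=0$, so $(g,I)$ and $(g,J)$ are K\"ahler. Then $K=[I,J](-[I,J]^2)^{-1/2}$
is a parallel orthogonal complex structure anticommuting with both $I$ and $J$,
and $g$ is hyper-K\"ahler.

Let $\gw_1,\gw_2$ be the $I$-K\"ahler forms of two solutions in one class. Their
difference is the $(1,1)$-part of an exact form, namely the difference of the two
forms $F_+$. Hence $\int_M\gw_1^k\wedge\gw_2^{m-k}$ is independent of $k$. As
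$\Omega$ is parallel for both metrics, their volume forms are constant multiples
of $\Omega^m$, and so $\gw_1^m=\gw_2^m$. The eigenvalues of $\gw_2$ relative to
$\gw_1$ therefore have product $1$ everywhere, while their sum has average $m$.
By the arithmetic-geometric mean inequality they all equal $1$. So $g_1=g_2$. The
two forms $\Psi_J$ are now cohomologous and parallel for one metric. They
therefore agree, and $J_1=J_2$.
\end{proof}

\begin{rmk}
The parallel symmetric operator $-\frac12(IJ+JI)$ commutes with $I,J,K$. On its
eigenbundle with eigenvalue $p$ one has $J=pI+\sqrt{1-p^2}\,KI$. So on each of
these factors $J$ belongs to the hyper-K\"ahler sphere generated by $I$ and $K$.
Products show that $p$ can depend on the factor.
\end{rmk}

\section{Nondegenerate generalized K\"ahler-Ricci flow}\label{s:flow}

\subsection{Background}

Since $\Omega^m$ is the squared modulus of a holomorphic volume form, the
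Chern-Ricci form of $\gw$ is $-\ddb u$, and the Bismut-Ricci form is (cf.\
\cite{IP})
\begin{equation}\label{e:rho}
\rho=-\ddb u+dI\theta_I.
\end{equation}
In the gauge fixing $I$, the generalized K\"ahler-Ricci flow is
\begin{equation}\label{e:flow}
\dot\gw=-\rho^{1,1},\qquad \dot J=\mathcal L_XJ,\qquad
X=\tfrac12(\theta_J-\theta_I)^\sharp.
\end{equation}
We run it at half the speed used in \cite{AS}. It has a unique short-time
solution, which remains generalized K\"ahler \cite{ST10,ST12}. The first equation
is the pluriclosed flow. Put $\Delta=\tr_\gw\ddb$ and $\Box=\del_t-\Delta$.

We use the following analogue of Calabi's third order estimate. It goes back to
\cite[Theorem 1.7]{S16}, and in this form is \cite[Theorem 1.1]{JS} applied on
time intervals of length at most one.

\begin{thm}\label{t:reg}
Let $\gw_t$, $0\leq t<\tau\leq\infty$, solve pluriclosed flow on a compact complex
manifold. Let $F_t$ be closed real $2$-forms with $F^{1,1}=\gw$ and
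$\dot F=-\rho$. If $C^{-1}\gw_0\leq\gw_t\leq C\gw_0$ and the torsion potential
$F_t^{2,0}$ is uniformly bounded, then $\gw_t$ is bounded in every $C^k$,
uniformly in $t$.
\end{thm}

\subsection{Nondegenerate case}

\begin{prop}\label{p:ev}
For nondegenerate initial data, $\Omega$ is constant along \eqref{e:flow}, and
\[
\iota_X\Omega=-\tfrac14d\Phi,\qquad \dot F_\pm=-\rho=\tfrac12dJd\Phi,\qquad
\Box\Phi=0.
\]
\end{prop}

\begin{proof}
While the structure is nondegenerate, Lemma \ref{l:Lee} gives
$\rho=-\frac12dJd\Phi$ and $X=-\frac14[I,J]\N\Phi$. Hence
$\iota_X\Omega=-\frac14d\Phi$ and $\iota_X\Psi_J=-\frac14Jd\Phi$. By Cartan's
formula $\mathcal L_X\Omega=0$ and $\mathcal L_X\Psi_J=\rho/2$, so
$\Omega(\dot J\cdot,\cdot)=-\rho/2$. Now \eqref{e:11} reads
$\Omega([I,\dot J]\cdot,\cdot)=\dot g$. Differentiating
$g=\Omega([I,J]\cdot,\cdot)$ we find $\dot\Omega=0$. In particular nondegeneracy
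persists, and $\dot F_\pm=-\rho$ by \eqref{e:F}. Finally \eqref{e:tr} gives
\[
2\dot\Phi=\tr_{\gw_J}dJd\Phi=\Delta_g\Phi-\IP{\theta_J,d\Phi}
=\Delta_g\Phi-\IP{\theta_I,d\Phi}=2\Delta\Phi,
\]
where $\Delta_g$ is the Riemannian Laplacian and we used $d\Phi(X)=0$.
\end{proof}

The next statement contains \cite[Theorem 1.4]{AS}.

\begin{prop}\label{p:conv}
Suppose a nondegenerate solution of \eqref{e:flow} satisfies
$C^{-1}g_0\leq g_t\leq Cg_0$ on its maximal interval of existence. Then the
conclusions of Theorem \ref{t:flow} hold.
\end{prop}

\begin{proof}
As $J$ is orthogonal and $\Omega$ is fixed, $F_+$ is bounded by \eqref{e:F}.
Theorem \ref{t:reg} then bounds $g$, and hence $H$, in every $C^k$. The same
follows for $J$, which is parallel for its Bismut connection, a connection
determined by $g$ and $H$. So the solution extends past any finite time.

The equation $\Box\Phi=0$ is now uniformly parabolic, with coefficients bounded in
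every $C^k$. By the Harnack inequality, the oscillation of $\Phi$ shrinks by a
fixed factor in each unit of time. The constant $\lambda$ is independent of $t$,
and $\Phi-\lambda$ vanishes somewhere because $\int_M(e^\Phi-e^\lambda)F_-^m=0$.
Schauder estimates give $\|\Phi-\lambda\|_{C^k}\leq C_ke^{-ct}$. By Proposition
\ref{p:ev}, $\dot\gw$, $X$ and $\dot J$ decay at the same rate. So the flow
converges exponentially to a nondegenerate structure with $\Phi\equiv\lambda$,
which is hyper-K\"ahler by Theorem \ref{t:rigid}.

The Hamiltonian isotopy $\phi_t$ generated by $-X$ satisfies $\phi_t^*J_t=J_0$. By
the exponential decay, $\phi_{\tan s}$ extends smoothly to $s=\pi/2$ as a
Hamiltonian isotopy. Hence the limit lies in the initial class.
\end{proof}

\section{Global existence and convergence on hyper-K\"ahler
manifolds}\label{s:global}

Assume now that $(M,I)$ is K\"ahler, and consider the maximal solution of
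\eqref{e:flow}. Norms are taken with respect to $g_t$, and the positive constants
$c,C$ are independent of time.

\subsection{Reduction of the flow}

This subsection and the next rederive the facts we need from \cite{S16,AS}. By the
Hodge decomposition, we may subtract from $F_+$ a fixed closed real form of type
$(2,0)+(0,2)$ to obtain closed forms $F$ with
\[
F^{1,1}=\gw,\qquad \dot F=-\rho,\qquad [F]\in H^{1,1}(M,\mathbb R).
\]
Fix a K\"ahler form $\gw'$. By \cite[Theorem 4.2]{DP}, the class $[F]$ is K\"ahler
provided $\int_Y(F+s\gw')^{\dim Y}>0$ for all $s\geq0$ and all irreducible
analytic sets $Y\subset M$. This holds because $F+s\gw'$ tames $I$. By Yau's
theorem \cite{Yau} there is a K\"ahler form $h\in[F]$ with $h^m$ a constant
multiple of $\Omega^m$. We add a constant to $u$ so that $\gw^m=e^uh^m$.

Write $F_0=h+d(i\alpha_0-i\bar\alpha_0)$ with $\alpha_0$ of type $(1,0)$, and put
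$\alpha=\alpha_0+\int_0^t\theta_I^{1,0}$. In coordinates let
$\gw=ig_{j\bar k}dz^j\wedge d\bar z^k$. Solve the linear equation
$\Box w=g^{j\bar k}\del_{\bar k}\alpha_j$ with $w(0)=0$, and set
\[
\beta=\alpha+\del w,\qquad a=i\beta-i\bar\beta,\qquad f=2\re w+\int_0^tu.
\]
Then $\dot w=g^{j\bar k}\del_{\bar k}\beta_j$, so $2\re\dot w=-\tr_\gw da$.
Integrating $\dot F=-\rho$ by means of \eqref{e:rho}, we get
\begin{equation}\label{e:red}
F=h+\ddb f+da,\qquad \dot f=u-\tr_\gw da.
\end{equation}
If $\mu_j$ are the eigenvalues of $h$ relative to $\gw$, taking the trace gives
\begin{equation}\label{e:boxf}
\Box f=\tr_\gw h-m+u=\sum_j(\mu_j-1-\log\mu_j)\geq0.
\end{equation}
Since $f(0)=0$, the maximum principle yields $f\geq0$.

\subsection{Evolution equations}

Let $\N$ and $\bar\N$ be the $(1,0)$ and $(0,1)$ parts of the Chern connection,
and extend $\Box$ to tensors as $\del_t-g^{j\bar k}\N_j\N_{\bar k}$. Put
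\[
T_{pq\bar k}=\del_pg_{q\bar k}-\del_qg_{p\bar k},\qquad
B_{pq}=\del_p\beta_q-\del_q\beta_p.
\]
By \cite{ST10}, pluriclosed flow can be written $\dot g=-S+Q$. Here, in a unitary
frame, $S_{p\bar q}=R_{j\bar jp\bar q}$ is a trace of the Chern curvature and
$Q_{p\bar q}=T_{pj\bar k}\overline{T_{qj\bar k}}\geq0$. For a tensor $\xi$ with
only lower holomorphic indices, this gives the Bochner formula
\begin{equation}\label{e:Boch}
\Box|\xi|^2=2\re\IP{\Box\xi,\xi}-|\N\xi|^2-|\bar\N\xi|^2-Q(\xi,\xi),
\end{equation}
where $Q$ acts on each index in turn. Indeed, the terms in $S$ coming from
$\dot g$ cancel those coming from commuting $\N_j$ and $\N_{\bar j}$.

\begin{lemma}\label{l:max}
With $(T\cdot\beta)_{\bar jr}=\overline{T_{jp\bar r}}\beta_p$ in a unitary frame,
\begin{equation}\label{e:ev}
\Box u=|T|^2,\qquad \Box|B|^2\leq-|T|^2,\qquad
\Box|\beta|^2=-|\N\beta|^2-|\bar\N\beta-T\cdot\beta|^2.
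\end{equation}
Consequently $|u|+|B|+|\beta|\leq C$.
\end{lemma}

\begin{proof}
The first equation is the trace of $\dot g=-S+Q$. By \eqref{e:red} we have
$T_{pq\bar k}=-\del_{\bar k}B_{pq}$, so $\theta_I$ has components
$\theta_p=g^{j\bar k}T_{pj\bar k}=g^{j\bar k}\del_{\bar k}B_{jp}$. From
$\dot\beta_p=\theta_p+\del_p\dot w$ and $\del B=0$ we obtain
\begin{align*}
\dot\beta_p&=g^{j\bar k}\del_j\del_{\bar k}\beta_p
 +(\del_pg^{j\bar k})\del_{\bar k}\beta_j,\\
\dot B_{pq}&=g^{j\bar k}\del_j\del_{\bar k}B_{pq}
 +(\del_pg^{j\bar k})\del_{\bar k}B_{jq}+(\del_qg^{j\bar k})\del_{\bar k}B_{pj}.
\end{align*}
As $\del_pg^{j\bar k}=-\Gamma^j_{pl}g^{l\bar k}$, in a unitary frame these read
\[
\Box\beta_p=T_{jp\bar r}\N_{\bar j}\beta_r,\qquad
\Box B_{pq}=-T_{jp\bar r}T_{rq\bar j}+T_{jq\bar r}T_{rp\bar j}=0.
\]
Now use \eqref{e:Boch}, noting that $|\bar\N B|^2=|T|^2$ and
$Q(\beta,\beta)=|T\cdot\beta|^2$. The bounds follow from the maximum principle for
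$-u$, $u+|B|^2$ and $|\beta|^2$.
\end{proof}

\begin{lemma}\label{l:Schwarz}
One has $e^{-C(1+f)}h\leq\gw\leq e^{C(1+f)}h$.
\end{lemma}

\begin{proof}
Let $\xi$ be the identity section of $\Lambda^{1,0}\otimes T^{1,0}$, and give the
second factor the metric $h$. Then $\xi$ is holomorphic and independent of time,
and $|\xi|^2=\tr_\gw h$. Formula \eqref{e:Boch} acquires a term from the curvature
of $h$, and gives $\Box|\xi|^2\leq-|\N\xi|^2+\kappa|\xi|^4$ with
$\kappa=\kappa(h)\geq0$. Since $|\del|\xi|^2|\leq|\xi||\N\xi|$, we get
$\Box\log\tr_\gw h\leq\kappa\tr_\gw h$. By \eqref{e:boxf},
\[
\Box W\leq C-\tr_\gw h,\qquad W:=\log\tr_\gw h-(\kappa+1)f.
\]
At a maximum of $W$ on $M\times[0,t]$ we thus have $\tr_\gw h\leq C$, and so
$W\leq C$ because $f\geq0$. This is the lower bound for $\gw$. The upper bound
follows from it and $\gw^m\leq Ch^m$.
\end{proof}

\subsection{The potential estimate}

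It remains to bound $f$ from above. We begin with its mean.

\begin{prop}\label{p:mean}
One has $\int_Mf\,h^m\leq C$.
\end{prop}

\begin{proof}
The form $F-\gw$ is the $(2,0)+(0,2)$ part of $da$. It is bounded by Lemma
\ref{l:max}, and its product with $\gw^{m-1}$ vanishes. With $x=\tr_\gw da$, it
follows that
\[
F^m-m\,da\wedge F^{m-1}=\big(e^u(1-x)+O(|da|^2)\big)h^m.
\]
By Stokes' theorem the left side has integral $\int_Mh^m$. Next, $u$ is bounded,
so $e^u-1-u\geq c(e^u-1)^2$. Hence
\[
\dot f=u-x=\big(e^u(1-x)-1\big)+(e^u-1)x-(e^u-1-u)\leq\big(e^u(1-x)-1\big)+Cx^2.
\]
Integrating over $M$, we find
\begin{equation}\label{e:mean}
\frac{d}{dt}\int_Mf\,h^m\leq C\int_ME\,h^m,\qquad E:=|da|^2+|T|^2+|\del u|^2.
\end{equation}

We claim that the right side has bounded time integral. Since $\beta$ is bounded,
\[
|da|^2\leq C\big(|\N\beta|^2+|\bar\N\beta-T\cdot\beta|^2+|T|^2\big).
\]
Also $\Box u^2=2u|T|^2-2|\del u|^2$. So by \eqref{e:ev}, for a large constant
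$C_0$ the bounded function $V=|\beta|^2+u^2-C_0u$ satisfies $\Box V\leq-cE$. For
any real function $v$, one integration by parts gives
\[
\int_M\Delta v\;h^m=m\int_M\ddb v\wedge e^{-u}\gw^{m-1}
\leq C\int_M|\del v|\sqrt E\;h^m.
\]
Taking $v=e^{pV}$ with $p$ large and fixed, we obtain
\[
\frac{d}{dt}\int_Me^{pV}h^m
\leq\int_Mpe^{pV}\big(-cE-p|\del V|^2+C|\del V|\sqrt E\big)h^m
\leq-c'\int_ME\,h^m.
\]
This proves the claim, and the proposition follows from \eqref{e:mean}.
\end{proof}

The passage from the mean to the maximum does not involve the flow.

\begin{lemma}\label{l:disc}
Let $(M,h)$ be a compact K\"ahler manifold, $f\geq0$ a smooth function and $a$ a
smooth real $1$-form. Suppose $\gw=h+\ddb f+(da)^{1,1}$ satisfies
$0<\gw\leq e^Lh$ and $|a|_\gw\leq\Lambda$, where $L\geq1$. Then, with $C$
depending only on $(M,h)$,
\[
\max_Mf\leq C\Big(1+\int_Mf\,h^m+\Lambda\sqrt L\Big).
\]
\end{lemma}

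\begin{proof}
Choose a holomorphic coordinate ball $\{|z|<2\}$ centered at a maximum point of
$f$, on which $h$ is uniformly equivalent to the Euclidean metric. Fix a cutoff
$0\leq\chi\leq1$, equal to $1$ on $[0,\frac12]$ and supported in $[0,1)$.

Let $D$ be the unit disc in a complex line through $0$, with Euclidean area form
$dA$, and let $G=-\chi(|z|)\log|z|^2\geq0$. On $D$, the current
$\ddb G+2\pi\delta_0$ is a smooth form supported in $D'=D\cap\{|z|\geq\frac12\}$,
and $-\ddb f\leq h+da$. Multiplying this inequality by $G$ and integrating by
parts gives
\[
2\pi f(0)\leq C+C\int_{D'}f\,dA+\Big|\int_DdG\wedge a\Big|.
\]
Write $\gw|_D=\gamma\,dA$. The last term is at most
$C\Lambda\int_D\sqrt\gamma\,|z|^{-1}dA$. On $\{|z|<e^{-L/2}\}$ we use
$\gamma\leq Ce^L$, and on the rest of $D$ the Cauchy-Schwarz inequality. This
yields
\begin{equation}\label{e:disc}
f(0)\leq C+C\int_{D'}f\,dA+C\Lambda+C\Lambda\Big(L\int_D\gw\Big)^{1/2}.
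\end{equation}

Now average over the lines, using the invariant probability measure on
$\mathbb{CP}^{m-1}$. The average of $\int_{D'}f\,dA$ is at most $C\int_Mf\,h^m$.
It remains to bound the average of $\int_D\gw$, which by Fubini's theorem is a
constant multiple of
\begin{equation}\label{e:Lelong}
\int_{0<|z|<1}\gw\wedge(\ddb\log|z|^2)^{m-1}.
\end{equation}
For $0<\epsilon<1$ set
$\Theta_\epsilon=C_1h+\ddb\big(\chi(|z|/2)\log(|z|^2+\epsilon)\big)$. For a
suitable $C_1$ independent of $\epsilon$, this form is nonnegative on $M$ and
dominates $\ddb\log(|z|^2+\epsilon)$ on $\{|z|<1\}$. Stokes' theorem gives
$\int_M\gw\wedge\Theta_\epsilon^{m-1}=C_1^{m-1}\int_Mh^m$. By Fatou's lemma this
number bounds \eqref{e:Lelong}, and the lemma follows from \eqref{e:disc}.
\end{proof}

\subsection{Global existence and convergence}

\begin{proof}[Proof of Theorem \ref{t:flow}]
Fix a time in the maximal interval, and let $N=\max_Mf$ at that time. By
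\eqref{e:red} and Lemmas \ref{l:max} and \ref{l:Schwarz}, we may apply Lemma
\ref{l:disc} with $\Lambda=C$ and $L=C(1+N)$. Together with Proposition
\ref{p:mean}, it gives
\[
N\leq C+C\sqrt{1+N}.
\]
Hence $0\leq f\leq C$ at all times. Lemma \ref{l:Schwarz} now yields
$C^{-1}h\leq\gw\leq Ch$, and Proposition \ref{p:conv} completes the proof.
\end{proof}

\end{document}
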